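# A short proof of Geck's classification of modular principal series representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geck parametrised the $\ell$-modular principal series of a finite group of Lie type by a canonical set of Weyl group characters. We give a short proof that uses no cells, distinguished involutions or asymptotic ring. The main observation is that a certain algebra of constant matrices over a field $k$ is semisimple, because over $k(v)$ it becomes a quotient of the generic Hecke algebra. We also give a short proof of the companion theorem, that the parametrising set depends only on the quantum characteristic $e$.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb F_q$, simple modulo its centre, with Frobenius map $F$ and $F$-stable Borel subgroup $B$. Let $\widetilde W$ be its Weyl group and put $W=\widetilde W^F$. Once $\sqrt q$ is chosen, the irreducible constituents of $\mathbb C[G^F/B^F]$ are labelled $[\rho]$, for $\rho\in\operatorname{Irr}W$. Let $\mathbf d_{[\rho]}$ be the dimension of the variety of Borel subgroups containing a given element of the unipotent support of $[\rho]$.

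Let $k$ be an algebraically closed field of prime characteristic $\ell\nmid q$. The *modular principal series* $\operatorname{IBr}_\ell(G^F,B^F)$ consists of the Brauer characters of the simple quotients of $k[G^F/B^F]$. Write $d_{\chi,\varphi}$ for the decomposition numbers.

The main theorem is the following.

**Theorem 1.** *Assume that $\ell$ is good for $G^F$, or more generally that $\ell$ divides none of the integers $f_\rho$ of §2. Let $\varphi\in\operatorname{IBr}_\ell(G^F,B^F)$. Among the $\rho$ with $d_{[\rho],\varphi}\neq0$, exactly one, $\rho_\varphi$, minimises $\mathbf d_{[\rho]}$. Moreover $d_{[\rho_\varphi],\varphi}=1$, and $\varphi\mapsto\rho_\varphi$ is injective.*

This contains all three cases of [G06, Theorem 1.1]: split groups with $\ell$ good, arbitrary groups with $\ell$ large, and unitary groups with any $\ell$.

For the companion theorem [G06, Theorem 1.2], let $e\ge2$ be minimal with $1+q+\dots+q^{e-1}\equiv0 \pmod\ell$. The labels $[\rho]$ depend on $\sqrt q$. As in [G00], we choose its sign so that its image in $k$ is a root of the cyclotomic polynomial $\Phi_{2e}$.

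**Theorem 2.** *Assume that $F$ acts trivially on $\widetilde W$ and $\ell$ is good, or that $\ell$ exceeds a bound depending only on $(\widetilde W,F)$. Then the image of $\varphi\mapsto\rho_\varphi$ depends on $q$ and $\ell$ only through $e$.*

### Previous proofs

The simplest general proof of Theorem 1 that I know is that of Geck and Rouquier [G98, GR01], used in [G06]. A later proof goes through Geck's cellular basis [G07, GJ]. Both start from the geometric interpretation of the Kazhdan–Lusztig basis. They then need Lusztig's properties P1–P14 and a form of P15, the asymptotic ring $J$, the homomorphism from the Hecke algebra to $J[v^{\pm1}]$, and the representation theory of $J$ [L03, Chs. 14–16, 18, 20].

For twisted groups, [G06] instead uses case-by-case results and generalised Gelfand–Graev representations. Related results use Cherednik algebras in characteristic zero [CGG], or character sheaves and generalised Gelfand–Graev representations [BDT].

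The proof of Theorem 2 in [G06] counts simple modules type by type. It uses the Ariki–Mathas theorem [AM] and machine computations in types $E_7$ and $E_8$ [G00].

### What is new

The proofs are new; the statements are not. We keep the geometric input and bypass P1–P15 and $J$, proving directly the three properties of a filtration that we need (Proposition 3).

- Two inequalities identify the layers of the filtration (Lemma 4).
- Semisimplicity in characteristic $\ell$ descends from $k(v)$ to $k$ (Lemma 5). It makes the columns of each diagonal block of the decomposition matrix orthonormal, and this gives Theorem 1.
- The inequalities pass to twisted groups at once. One further lemma (§5) then covers all twisted groups uniformly.
- Theorem 2 follows from the identity $\chi(h^\ell)(v)=\chi(h)(v^\ell)$ for suitable $h$ (§6). No simple modules are classified or counted.

For split groups, the proof of Theorem 1 ends with §4.

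Several ideas are borrowed. The positivity arguments of §3 are due to Lusztig and Springer [L85, §5], [L03, Ch. 15]. Commuting actions with independent parameters come from [L81], and the splitting of a generator into two constant matrices appears in [Gy]. Sums of squares at $v=0$ are used in [G02]. Step 1 of §6 adapts [GR97].

## 2. Notation and quoted results

Let $S$ be the set of Coxeter generators of $W$, and let $|w|$ be the length of $w$ in $\widetilde W$. Put $A=\mathbb Z[v^{\pm1}]$ and $K=\mathbb Q(v)$. Let $\nu$ be the order of vanishing at $v=0$.

The Hecke algebra $H$ has the usual $A$-basis $(T_w)_{w\in W}$, normalised by
$$T_s^2=1+(v^{-|s|}-v^{|s|})T_s\qquad(s\in S).$$
Iwahori's generators are the $-v^{|s|}T_s$. The symmetrising trace $\tau$ satisfies $\tau(T_xT_y)=\delta_{xy,1}$. The Kazhdan–Lusztig basis has the form $b_w\in T_w+\sum_{y<w}v\mathbb Z[v]T_y$, and we write
$$b_xb_y=\sum_z h_{x,y,z}\,b_z .$$

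The proof of Theorem 1 quotes the following results. The earlier proofs use all of them.

**(Q1) The generic algebra** [GP, Chs. 7–9], [C85, Ch. 13]. The algebra $H_K$ is split semisimple, with irreducible characters $\chi_\rho$, and $\tau=\sum_\rho\chi_\rho/c_\rho$. The Schur element $c_\rho$ is $f_\rho v^{-2a_\rho}$ times a product of polynomials $\Phi_d(v^2)$ with $d\ge2$. The positive integer $f_\rho$ is divisible only by bad primes; it is $1$ for linear and unitary groups. A specialisation of $H$ to a field in which no $c_\rho$ vanishes is split semisimple, and its irreducible characters are the specialised $\chi_\rho$.

**(Q2) Geometry** [KL, Sp]. If $W=\widetilde W$, then $h_{x,y,z}$ and $\tau(b_z)$ have nonnegative coefficients. The form of this result needed for twisted groups is stated in §5.

**(Q3) Unipotent support** [L92, §10], [GMa, Prop. 3.6]. We have $\mathbf d_{[\rho]}=a_\rho$. This is used only to translate the statement of Theorem 1.

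### Passage to the Hecke algebra

Let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic zero with residue field $k$. Specialise $v$ to $\sqrt q\in\mathcal O$, and let $t\in k$ be its residue. For a simple $H_k$-module $M$, let $d_{\rho,M}$ denote the decomposition numbers of $H_{\mathcal O}$. We recall why they agree with those of the group, a result of Dipper [D].

Let $B_0$ be the normal Hall $\ell'$-subgroup of $B^F$, and let $\iota\in\mathcal OG^F$ be its averaging idempotent. The groups $B_0$ and $B^F$ have the same orbits on $G^F/B^F$. Since $V\mapsto\iota V$ is exact, it follows that $\iota V=V^{B^F}$ for every subquotient $V$ of $\mathcal O[G^F/B^F]$. For $g\in B^FwB^F$, the element $\iota g\iota$ acts on this space as $q^{-|w|}$ times the Hecke operator of that double coset. So $\iota\,\mathcal OG^F\iota$ acts through $H_{\mathcal O}$.

The functor $V\mapsto\iota V$ takes the simple modules that it does not kill to pairwise non-isomorphic simple modules. It takes $k[G^F/B^F]$ to the regular $H_k$-module. By Frobenius reciprocity it therefore gives a bijection $\varphi\leftrightarrow M$ between $\operatorname{IBr}_\ell(G^F,B^F)$ and the simple $H_k$-modules. By exactness,
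$$d_{[\rho],\varphi}=d_{\rho,M}.\tag{1}$$

## 3. A filtration

We regard a matrix over $A$ as a Laurent polynomial in $v$. Its *coefficients* are integer matrices.

**Proposition 3.** *There is a function $\alpha:W\to\mathbb Z_{\ge0}$ with the following properties.*

**(a)** *$\nu(h_{x,y,z})\ge-\alpha(z)$ and $\nu(\tau(b_z))\ge\alpha(z)$ for all $x,y,z$.*

**(b)** *The $A$-span $I_n$ of $\{b_z:\alpha(z)\ge n\}$ is a two-sided ideal.*

**(c)** *Let $L_h$ and $R_h$ be the matrices of left and right multiplication by $h\in H$ on $Q_n=I_n/I_{n+1}$, in the basis $\{b_z:\alpha(z)=n\}$. Then every coefficient of $L_h$ commutes with every coefficient of $R_{h'}$, for all $h,h'\in H$.*

*Proof when $W=\widetilde W$.* Put $\alpha(z)=\max_{x,y}\bigl(-\nu(h_{x,y,z})\bigr)$.

(a) The first inequality holds by definition. The sum $\sum_z h_{x,y,z}\tau(b_z)=\tau(b_xb_y)$ lies in $\mathbb Z[v]$, and by (Q2) there is no cancellation in it. This gives the second inequality.

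(b) Recall that $b_sb_w=(v+v^{-1})b_w$ if $sw<w$. Otherwise $b_sb_w$ is an *integer* combination of elements $b_z$ with $sz<z$. The same holds on the right. In particular, the $b_z$ with $sz<z$ span the right ideal $\{h:b_sh=(v+v^{-1})h\}$. So if $h_{x,y,z}\ne0$, every left descent of $x$ is a left descent of $z$. Likewise every right descent of $y$ is a right descent of $z$.

Suppose that $b_z$ occurs in $b_sb_w$ with $z\ne w$, so that $sw>w$. Choose $x,y$ with $\nu(h_{x,y,w})=-\alpha(w)$. Then $sx>x$, so $b_sb_x$ is an integer combination of basis elements. Hence the coefficient of $b_z$ in $(b_sb_x)b_y$ has valuation at least $-\alpha(z)$. Expanding the product as $b_s(b_xb_y)$ and using (Q2), we see that this valuation is at most $-\alpha(w)$. Thus $\alpha(z)\ge\alpha(w)$. Together with its mirror image, this proves (b).

(c) Suppose in addition that $z$ has a right descent $s'$ that $w$ lacks. Then $ys'>y$, so the coefficient of $b_z$ in $(b_sb_x)(b_yb_{s'})$ again has valuation at least $-\alpha(z)$. Expanded as $b_s(b_xb_y)b_{s'}$, this coefficient contains the term $h_{x,y,w}h_{s,w,z}(v+v^{-1})$. Hence $\alpha(z)>\alpha(w)$. With its mirror image, this shows:

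$(*)$ On $Q_n$, left multiplication preserves right descent sets, and right multiplication preserves left descent sets.

Now write $L_{b_s}=(v+v^{-1})\pi_s+m_s$, where $\pi_s$ is the projection onto the basis vectors with left descent $s$, and $m_s$ is an integer matrix. Every $R_h$ commutes with $L_{b_s}$ by associativity, and with $\pi_s$ by $(*)$. So it commutes with $m_s$. All coefficients of all left multiplications lie in the ring generated by the $\pi_s$ and $m_s$, and (c) follows. ∎

The twisted case is proved in §5.

## 4. Proof of Theorem 1

The first lemma uses only (a) and (b). Let $\eta_\rho\in H_K$ be the central primitive idempotent attached to $\rho$.

**Lemma 4.** *$I_n\otimes K=\bigoplus_{a_\rho\ge n}\eta_\rho H_K$.*

*Proof.* Every ideal of $H_K$ is a sum of blocks. Fix $\eta=\eta_\rho$, and let $n$ be maximal with $\eta\in I_n\otimes K$. We must show that $a_\rho=n$.

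For $h\in H_K$, let $\nu(h)$ be the least valuation of a coordinate of $h$. It is the same in the bases $(T_w)$ and $(b_w)$. Let $*$ be the anti-involution $T_w\mapsto T_{w^{-1}}$. Then $\tau(h^*h)$ is the sum of the squares of the $T$-coordinates of $h$, so it has valuation $2\nu(h)$. In particular $\eta^*\eta\neq0$, which forces $\eta^*=\eta$. Therefore
$$2\nu(\eta)=\nu(\tau(\eta))=\nu(\rho(1)/c_\rho)=2a_\rho .$$

The second inequality in (a) gives $\nu(\tau(\eta))\ge\nu(\eta)+n$. So $a_\rho\ge n$.

By the first inequality in (a), the entries of $L_\eta$ on $Q_n\otimes K$ have valuation at least $a_\rho-n$. But $L_\eta$ is a nonzero idempotent matrix, so its trace is a positive integer. So $a_\rho\le n$. ∎

**Lemma 5.** *Assume that $\ell$ divides no $f_\rho$. Let $Q=Q_n\otimes_Ak$, an algebra that need not have an identity. For every idempotent $\varepsilon\in Q$, the algebra $\varepsilon Q\varepsilon$ is semisimple.*

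*Proof.* First reduce modulo $\ell$, keeping $v$ as an indeterminate. No $c_\rho$ vanishes in $k(v)$, so $H_{k(v)}$ is semisimple. Hence $Q_n\otimes k(v)$ is a semisimple algebra with identity. Its linear endomorphisms that commute with all right multiplications are exactly the left multiplications.

Let $C$ be the algebra of matrices *over $k$* that commute with all the $R_h$. The $k(v)$-span of $C$ consists of left multiplications, and by (c) it contains all of them. Thus
$$C\otimes_kk(v)\cong Q_n\otimes_A k(v).$$
A nonzero nilpotent ideal of $C$ would give one on the right-hand side. So $C$ is semisimple.

Now put $v=t$. The subalgebra $C\subseteq\operatorname{End}_k(Q)$ commutes with all right multiplications. By (c), it contains all left multiplications. Consider the homomorphism
$$\varepsilon Q\varepsilon\longrightarrow L_\varepsilon CL_\varepsilon,\qquad x\longmapsto L_x .$$
It is injective, because $L_x(\varepsilon)=x$. If $\gamma\in L_\varepsilon CL_\varepsilon$, then $\gamma(y)=\gamma(\varepsilon y)=\gamma(\varepsilon)y$ for all $y\in Q$. So $\gamma=L_{\gamma(\varepsilon)}$, with $\gamma(\varepsilon)\in\varepsilon Q\varepsilon$, and the map is surjective. Thus $\varepsilon Q\varepsilon$ is isomorphic to a corner of a semisimple algebra, and is semisimple. ∎

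*Proof of Theorem 1.* Choose pairwise orthogonal primitive idempotents $\varepsilon_M\in H_{\mathcal O}$, one for each simple $H_k$-module $M$, with $\varepsilon_MM\ne0$. Then $\varepsilon_M$ has rank $d_{\rho,M}$ in the representation labelled by $\rho$. Comparing characters shows that Lemma 4 remains true at $v=\sqrt q$, over the fraction field of $\mathcal O$.

Let $n(M)$ be the largest $n$ with $I_nM\ne0$. The image of $\varepsilon_M$ in $(H/I_{n(M)})\otimes\mathcal O$ is an idempotent that kills every simple module, so it is zero. Thus $\varepsilon_M\in I_{n(M)}\otimes\mathcal O$, and Lemma 4 gives
$$d_{\rho,M}=0\quad\text{if }a_\rho<n(M).\tag{2}$$

Fix $n$. Let $\varepsilon$ be the image of $\sum_{n(M)=n}\varepsilon_M$ in $Q=Q_n\otimes k$. The algebra $\varepsilon Q\varepsilon$ equals $\varepsilon\bigl((H/I_{n+1})\otimes k\bigr)\varepsilon$. Its simple modules are therefore the one-dimensional spaces $\varepsilon M$ with $n(M)=n$. By Lemma 5, it is $\bigoplus_{n(M)=n}k\varepsilon_M$. So for $n(M)=n(M')=n$, Lemma 4 and the freeness of $Q_n$ give
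$$\sum_{a_\rho=n}d_{\rho,M}\,d_{\rho,M'}
=\operatorname{rank}_{\mathcal O}\varepsilon_M(Q_n\otimes\mathcal O)\varepsilon_{M'}
=\dim_k\varepsilon_MQ\varepsilon_{M'}=\delta_{M,M'}.$$

Orthonormal vectors with nonnegative integer entries are distinct standard basis vectors. So for each $M$ there is exactly one $\rho$ with $a_\rho=n(M)$ and $d_{\rho,M}\ne0$. This entry is $1$, and different $M$ give different $\rho$. Together with (1), (2) and (Q3), this proves the theorem. ∎

## 5. Proposition 3 for twisted groups

We use the following standard form of (Q2); see [KL, Sp], [L03, Ch. 16], and also [LV, §0.2].

For $w\in\widetilde W$, let $\mathrm{IC}_w$ be the equivariant intersection complex of the closure of the corresponding $G$-orbit in $G/B\times G/B$. It is placed in cohomological degree $-|w|$ on that orbit. Finite sums of shifts of these complexes form a monoidal category $\mathcal S$ under convolution, written as juxtaposition, with
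$$\mathrm{IC}_x\,\mathrm{IC}_y\cong\bigoplus_{z,i}V^i_{x,y,z}\otimes\mathrm{IC}_z[-i].$$
The structure constants for $\widetilde W$ are $\sum_i(\dim V^i_{x,y,z})v^i$.

The diagram automorphism $\sigma$ determined by $F$ acts on $\mathcal S$. For $x,y,z\in W$, it acts canonically on $V^i_{x,y,z}$, and
$$h_{x,y,z}=\sum_i\operatorname{tr}(\sigma,V^i_{x,y,z})\,v^i.$$
Likewise, the coefficients of $\tau(b_z)$ are dimensions of stalk cohomology groups when computed for $\widetilde W$, and traces of $\sigma$ on the same groups when computed for $W$.

Let $\alpha$ be the function of §3 for $\widetilde W$. A trace on a zero space is zero, so **the restriction of $\alpha$ to $W$ satisfies (a) and (b)**. In particular Lemma 4 holds. It remains to prove (c).

Fix $n$. For $y\in W$, let $R^0_y$ be the value at $v=0$ of the matrix $v^nR_{b_y}$ on $Q_n$.

**Lemma 6.** *$R_y^0$ commutes with $L_{b_x}$ for all $x,y\in W$.*

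*Proof.* Take the subcategory of $\mathcal S$ formed by sums of shifts of the $\mathrm{IC}_z$ with $\alpha(z)\ge n$. Divide by the morphisms that factor through sums of shifts of those with $\alpha(z)>n$. By §3, $\mathcal S$ acts on both sides of this quotient.

Say that an object of the quotient has *degree $i$* if it is a sum of objects $\mathrm{IC}_z[-i]$. Every object decomposes as $M\cong\bigoplus_i\mathsf H^i(M)[-i]$, with each $\mathsf H^i(M)$ of degree $0$. There are no nonzero morphisms from degree $i$ to degree $j>i$, since perverse sheaves have no negative extensions. So morphisms are triangular, and the $\mathsf H^i$ are functors.

Put $Y=\mathrm{IC}_y[-n]$. If $M$ has degree $0$, then $MY$ lies in degrees $\ge0$ by (a) for $\widetilde W$; put $\Theta M=\mathsf H^0(MY)$. For arbitrary $M$, the projection
$$\theta:\ \mathsf H^i(MY)=\bigoplus_{j\le i}\mathsf H^{i-j}\bigl(\mathsf H^j(M)Y\bigr)\longrightarrow\Theta\,\mathsf H^i(M)$$
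is natural in $M$, by triangularity. Call a morphism $f:P\to MY$ *good* if $\theta\circ\mathsf H^i(f)$ is an isomorphism for every $i$. When $M$ has degree $0$, this says that $f$ is an isomorphism onto the degree $0$ part of $MY$.

**Claim.** *If $f$ is good, then so is $Xf:XP\to(XM)Y$ for every $X\in\mathcal S$.*

The maps $\theta\circ\mathsf H^i(Xf)$ are natural in $X$. The objects $X$ for which the claim holds are thus closed under shifts, sums, summands and products. So we may take $X=\mathrm{IC}_s$, with $s$ a simple reflection of $\widetilde W$.

Decompose $P=\bigoplus P_j$ and $M=\bigoplus M_j$ by degree. The component $P_j\to M_{j'}Y$ of $f$ vanishes for $j'>j$. So $\theta\circ\mathsf H^i(Xf)$ is block triangular, and its diagonal blocks come from the good maps $P_j\to M_jY$. After shifting and splitting further, we may assume that $M=\mathrm{IC}_z$ and that $f$ is the inclusion of $P=\Theta M$. By $(*)$, all indecomposable summands of $MY$ have the same left descent set as $z$.

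*Case $sz>z$.* By the rule for $b_sb_w$, convolution with $X$ preserves the degrees of $M$ and of the summands of $MY$. So $Xf$ is the inclusion of the degree $0$ part of $XMY$, and is good.

*Case $sz<z$.* Convolution with $X$ is $\pi^*\pi_*[1]$ for the $\mathbb P^1$-fibration $\pi$ attached to $s$. Both $N=M$ and $N=P$ are pullbacks along $\pi$. Hence $XN\cong N[1]\oplus N[-1]$, and the adjunction maps $\mathrm{IC}_1[-1]\to X\to\mathrm{IC}_1[1]$ induce isomorphisms $N\to\mathsf H^1(XN)$ and $\mathsf H^{-1}(XN)\to N$. Naturality in $X$ identifies both maps $\theta\circ\mathsf H^{\pm1}(Xf)$ with $\theta\circ\mathsf H^0(f)$. In all other degrees, source and target vanish. This proves the claim.

Now let $z,u\in W$ satisfy $\alpha(z)=\alpha(u)=n$. Apply the claim to $X=\mathrm{IC}_x$, $M=\mathrm{IC}_z$ and the inclusion $\Theta M\to MY$. We obtain isomorphisms $\mathsf H^i(X\,\Theta M)\cong\Theta\,\mathsf H^i(XM)$. They involve no choices, so they commute with $\sigma$. On the multiplicity space of $\mathrm{IC}_u$ they read
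$$\bigoplus_wV^i_{x,w,u}\otimes V^{-n}_{z,y,w}\ \cong\ \bigoplus_wV^{-n}_{w,y,u}\otimes V^i_{x,z,w},$$
where $w$ runs over the elements of $\widetilde W$ with $\alpha(w)=n$. Only $w\in W$ contribute to the trace of $\sigma$. Taking traces gives $L_{b_x}R^0_y=R_y^0L_{b_x}$. ∎

*Proof of (c).* Let $r$ be the rank of $Q_n$, and put $\mathcal R=\{R_h:h\in H_K\}$. This space has dimension $r$ and is the commutant of the left multiplications. By Lemma 6 it contains every $R^0_y$.

Consider the operator on $r\times r$ matrices given by
$$\Omega(Z)=v^{2n}\sum_{w\in W}\operatorname{tr}\bigl(ZR_{T_{w^{-1}}}\bigr)R_{T_w}.$$
By (a), it is regular at $v=0$, and the image of $\Omega|_{v=0}$ lies in the span of the $R^0_y$. Let $h\in\eta_\rho H_K$ with $a_\rho=n$. Then
$$\operatorname{tr}(R_hR_{T_{w^{-1}}})=\rho(1)c_\rho\,\tau(hT_{w^{-1}}),\qquad\text{so}\qquad\Omega(R_h)=\rho(1)v^{2n}c_\rho R_h.$$
Thus $\Omega$ has $r$ eigenvalues, counted with multiplicity, whose values $\rho(1)f_\rho$ at $v=0$ are nonzero. So $\Omega|_{v=0}$ has rank at least $r$, and the constant matrices $R^0_y$ span $\mathcal R$ over $K$.

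Every coefficient of every $R_h$ is therefore a rational combination of the $R^0_y$. Now (c) follows from Lemma 6. ∎

This completes the proof of Theorem 1 for all groups.

## 6. Proof of Theorem 2

This section uses the following further standard facts.

- The cocentre $H/[H,H]$ is $A$-free on the $T_{w_C}$, where $C$ runs over the conjugacy classes and $w_C\in C$ has minimal length [GP, §8.2].
- If $w_J$ is the longest element of a standard parabolic subgroup, the eigenvalues of $T_{w_J}^2$ are integer powers of $v$ [GP, 9.2.2].
- Each class of elements of order $d$ contains a $w$ such that $T_w^d$ is a product of elements $T_{w_J}^2$, for a chain of subsets $J\subseteq S$ [GMi, HN]. These factors commute.
- If $W=\widetilde W$ and $\Phi_d(v^2)$ divides a Schur element, then $d$ divides a degree of $W$ [G00, (2.1)].

Let $N_\xi\subseteq\mathbb Z\operatorname{Irr}W$ be the kernel of the decomposition map at $v=\xi$. It is a direct summand. For complex $\xi$, it consists of those $x$ whose virtual character $\chi_x$ vanishes at $v=\xi$. In particular, Galois conjugate values of $\xi$ have the same kernel.

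By the triangularity proved in §4, the reductions of the $\rho'$ with $a_{\rho'}<n$ span the same group as the simple modules $M$ with $n(M)<n$. Hence $\rho$ lies in the image of $\varphi\mapsto\rho_\varphi$ if and only if
$$\rho\notin N_t+\sum_{a_{\rho'}<a_\rho}\mathbb Z\rho'.$$
So it suffices to prove $N_t=N_\zeta$, where $\zeta=\exp(\pi\sqrt{-1}/e)$. The map $A\to k$ factors through $\mathbb Z[\zeta]$. The decomposition map factors accordingly [G00, §2], so $N_\zeta\subseteq N_t$.

Call a complex root $\xi$ of a Schur element *relevant* if its minimal polynomial vanishes at $t$.

### Step 1. It suffices to show that $N_\xi\subseteq N_\zeta$ for every relevant $\xi$

Assume these inclusions, and let $\mathbf X=(\chi_\rho(T_{w_C}))$ be the character table. Each coordinate function on the cocentre is a trace. It therefore has the form $\tau(z\,\cdot)=\sum_\rho\omega_\rho(z)\chi_\rho/c_\rho$, where $z\in H$ is central with eigenvalues $\omega_\rho(z)\in A$. So the denominators in $\mathbf X^{-1}$ divide $\prod c_\rho$.

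Let $\psi$ be an integer vector orthogonal to $N_\zeta$, and let $\xi$ be relevant. Then $\psi$ is orthogonal to $N_\xi$, so it is a rational combination of columns of the decomposition matrix at $\xi$. Each column is $(\chi_\rho(\varepsilon))_\rho$ for an idempotent $\varepsilon\in H\otimes\mathbb C[[v-\xi]]$. Applying $\mathbf X^{-1}$ to it gives the coordinates of $\varepsilon$ in the cocentre, which are regular at $\xi$.

Thus $u=\mathbf X^{-1}\psi$ has no relevant pole. Since $A$ is factorial and $\ell$ divides no $f_\rho$, the denominators of $u$ do not vanish at $t$. For $x\in N_t$, the row vector $x\mathbf X$ vanishes at $t$. So the integer $x\cdot\psi=x\mathbf Xu$ is divisible by $\ell$.

If the direct summands $N_\zeta\subseteq N_t$ were different, we could choose $x$ and $\psi$ with $x\cdot\psi=1$. This completes Step 1.

### Step 2. Tame elements

We have $\Phi_m(t)=0$ exactly when the $\ell'$-part of $m$ is the order of $t$. Also $\pm1$ are not roots of Schur elements, and $\ell\mid2e$ only if $e=\ell$. So a relevant $\xi$ has order $2e\ell^i$ for some $i\geq 0$. After Galois conjugation, $\xi^{\ell^i}=\zeta$.

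If $i=0$ there is nothing to prove. If $i>0$, then $\Phi_{e\ell^i}(v^2)$ divides a Schur element, which is impossible for large $\ell$. In the split case it forces $e\ell$ to divide a degree of $W$. For good $\ell$, this leaves the classical types and the cases
$$e=2,\qquad (W,\ell)=(E_7,5),\ (E_7,7),\ (E_8,7).\tag{3}$$

Call $h\in H$ *tame* if, for some $d\geq1$ prime to $\ell$, all eigenvalues of $h^d$ are integer powers of $v$. Products of commuting tame elements are tame.

In any representation of $H_K$, the eigenvalues of such an $h$ have the form $\omega v^{m/d}$ with $\omega^d=1$. Their multiset is stable under the Galois automorphism $\omega\mapsto\omega^\ell$. Hence
$$\chi_\rho(h^{\ell^i})(v)=\chi_\rho(h)(v^{\ell^i}).$$
So if $x\in N_\xi$, then $\chi_x(h)$ vanishes at $\zeta$ for every tame $h$. It remains to prove the following in the classical types and in the cases (3).

### Step 3. Tame elements span the cocentre at $v=\zeta$

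*Classical types.* In type $B_n$, take generators $T_0,T_1,\dots,T_{n-1}$. Define the Jucys–Murphy elements by $J_1=T_0$ and $J_{p+1}=T_pJ_pT_p$. They commute with each other, and $J_p$ commutes with $T_j$ for $j\ne p-1,p$.

By [GP, §3.4], each $T_{w_C}$ may be chosen as follows. Partition $\{1,\dots,n\}$ into intervals $[p,r]$, and take the product of the commuting factors
$$Y_pT_pT_{p+1}\cdots T_{r-1},\qquad Y_p\in\{1,J_p\}.$$
In type $A$, all $Y_p$ equal $1$. For type $D_n$, impose $T_0^2=1$ and work in the subalgebra spanned by words with an even number of factors $T_0$. The representatives are then products as above with an even number of factors $J_p$, or their conjugates by $T_0$.

Within an interval, put $Y_{j+1}=T_jY_jT_j$ and $U_{j,m}=Y_jT_j\cdots T_{m-1}$ for $p\le j\le m\le r$. The $Y_j$ are Jucys–Murphy elements. Their eigenvalues are powers of $v$ if $Y_p=1$, and are powers of $v$ up to sign otherwise. In the latter case $\ell$ is odd, so the $Y_j$ are always tame.

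The braid relations give $U_{j,m}T_a=T_{a+1}U_{j,m}$ for $j\le a\le m-2$. So for $j<m$ we have, modulo commutators,
$$U_{j+1,m}=T_jU_{j,m}\equiv U_{j,m}T_j\equiv\dots\equiv U_{j,m}T_{m-1}=U_{j,m-1}+(v^{-1}-v)U_{j,m}.$$
Since $\zeta^2\ne1$, induction on $m-j$ expresses $U_{p,r}$ as a combination of $Y_p,\dots,Y_r$, modulo commutators, at $v=\zeta$.

Only commutators with $T_p,\dots,T_{r-1}$ were used. The congruences therefore survive multiplication by the factors from other intervals, and they are valid within the type $D$ subalgebra. Hence $T_{w_C}$ is congruent to a combination of products of commuting tame elements.

*The cases* (3). Here $\zeta=\sqrt{-1}$, and $H\otimes\mathbb Z[\zeta]$ reduces to $\mathbb F_2W$ modulo $1+\zeta$. So for *any* choice of class representatives $w$, the $T_w$ form a basis of the cocentre at $\zeta$: their determinant is nonzero modulo $1+\zeta$.

For classes of order prime to $\ell$, the second and third facts above supply a tame $T_w$.

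For the other classes, let $W'$ be a standard parabolic subgroup of type $A_4\times A_2$, $A_6$ or $A_6\times A_1$, respectively. A Sylow $\ell$-subgroup of $W$ is generated by an $\ell$-cycle in the first factor. Its centraliser has order $60$, $14$ or $28$, respectively [C72]. Its centraliser in $W'\times\langle w_0\rangle$, where $w_0=-1$, already has that order. So every class of order divisible by $\ell$ contains $w'$ or $w_0w'$ for some $w'\in W'$.

For these classes use $T_{w'}$ or $T_{w_0}T_{w'}$; the determinant argument is unchanged. By the type $A$ case, $T_{w'}$ is congruent to a combination of tame elements. As $T_{w_0}$ is central and tame, the same holds for $T_{w_0}T_{w'}$. This proves Theorem 2. ∎

**Remark.** Unlike Theorem 1, Theorem 2 does not extend to unitary groups with arbitrary $\ell$; the argument for those groups in [G06, §2.5] concerns Theorem 1. For $\mathrm{GU}_6(q)$ with $\ell\mid q+1$, we have $e=2$ and $H_k\cong\bigl(k[x]/(x+1)^2\bigr)\wr S_3$. This algebra has two simple modules if $\ell=3$, and three if $\ell\ge5$.
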